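\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Nm}{\mathcal N}
\newcommand{\Loss}{\mathcal L}
\newcommand{\hS}{\widehat S}
\newcommand{\dfdr}{\ensuremath{\mathrm{FDR}_{\mathrm{dir}}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\title{Split Knockoffs at Every Sample Size: Directional False Discovery Rate Control without Sample Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
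The Split Knockoff method of Cao, Sun and Yao controls the directional false discovery rate for $m$ linear contrasts of $p$ regression coefficients. Their theorem requires splitting the sample and reserving at least $m+p$ observations for the second part. We prove the same guarantee, for a corrected version of the method, with no sample splitting and no condition on the sample size. The contrasts need only be estimable, the noise variance is unknown, and saturated designs such as total variation denoising are covered. Missing observations are replaced by synthetic noise of conservative size, and an explicit likelihood ratio removes the resulting bias. The correction applies to every fixed-design knockoff statistic. It discards a vanishing fraction of the discoveries once the residual degrees of freedom grow faster than $\log^2m$, and this order is necessary for general statistics. For the Split Knockoff statistic we also bound the cost independently of $m$. Finally, we find the sharp rate at which the error decreases with the relaxation parameter.
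\end{abstract}

\noindent{\it Keywords:} Multiple Comparisons, Knockoffs, Unknown Variance, Variable Splitting

\section{Introduction}

Many studies ask which of two effects is the larger, for many pairs at once. The pairs may be adjacent brain regions, neighbouring pixels, or all pairs of treatments. These questions concern the signs of $\gamma^*$ in the model
\begin{equation}\label{eq:model}
y=X\beta^*+\varepsilon,\qquad \gamma^*=D\beta^*,\qquad \varepsilon\sim\Nm(0,\sigma^2I_n),
\end{equation}
where $X\in\R^{n\times p}$ and $D\in\R^{m\times p}$ are known and $\beta^*,\sigma$ are not. A procedure reports a set $\hS$ and signs $r_i\in\{\pm1\}$. Its directional false discovery rate is
\[
\dfdr=\E\left[\frac{|\hS\cap H|}{|\hS|\vee1}\right],\qquad H=\{i:r_i\gamma_i^*\le0\}.
\]

\citet[Theorem 1]{CSY23} prove that Split Knockoff+ satisfies $\dfdr\le\min(\alpha(\nu),1)q$, where $\nu$ is the relaxation parameter of the Split LASSO and $\alpha(\nu)\to0$ as $\nu\to\infty$. They divide the data into two parts, and the second part must have $n_2\ge m+p$ observations and an invertible Gram matrix. Without the division their guarantee needs a large $\nu$, of order $m^2\log m\log^2p$ in the worst case.

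The sample size condition is restrictive. Comparing all pairs takes about $p^2/2$ observations, and denoising problems with $X=I_n$ are excluded altogether. The obstacle is the unknown variance: exact constructions spend one of the
\[
d=n-\rank X
\]
residual degrees of freedom on each knockoff. The whitening argument of \citet{LF21} avoids sample splitting, but in general needs $d$ to be about $m$. For $D=I_p$, \citet{FTMK26} allow any $d>2$, but give knockoffs to at most $d-2$ features. \citet{BC15} suggest appending synthetic rows at an estimated variance, which is only approximately valid.

In this paper we give knockoffs to all $m$ contrasts and obtain exact control for every $d\ge0$. The results are as follows.
\begin{enumerate}
\item The bound $\min(\alpha(\nu),1)q$ holds for all $n$ and $\nu$ without sample splitting, with an explicit $\alpha(\nu)$. The bound $q$ holds for all fixed-design knockoff statistics, including the classical range $p\le n<2p$ (Theorem~\ref{thm:fdr}).
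\item The correction that achieves this is asymptotically free for every statistic when $d\gg\log^2m$. For the Split Knockoff statistic its cost has a bound free of $m$, which is informative even for $d=1$ and $d=0$ (Theorem~\ref{thm:power}).
\item The order $\log^2m$ and the rate $\alpha(\nu)\asymp\sqrt{\log m/\nu}$ cannot be improved. The independent signs of the exact construction cannot be reproduced when $d$ is small (Theorem~\ref{thm:opt}).
\end{enumerate}

Our only assumption beyond \eqref{eq:model} is that the rows of $D$ are nonzero and \emph{estimable}, meaning that they lie in the row space of $X$. Some such assumption is needed. If no row is estimable, pick $h\in\ker X$ such that $Dh$ has no zero entry. For large $t$, the parameters $\beta^*\pm th$ give the same law of $y$ and opposite signs. Hence every procedure with $\dfdr\le q$ has $\Prob(\hS\ne\emptyset)\le2q$.

Section~\ref{sec:method} constructs the procedure and Section~\ref{sec:fdr} analyzes its error rate. Section~\ref{sec:power} treats power and Section~\ref{sec:opt} gives the lower bounds. The supplementary material discusses related work and contains all proofs.

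\section{Split Knockoffs without Sample Splitting}\label{sec:method}

Let $\Pi$ be the projection onto the column space of $X$, and put $R=nD(X^TX)^+D^T$. Write $\Lambda$ for the largest eigenvalue of $R$, write $R_{\min},R_{\max}$ for its smallest and largest diagonal entries, and write $\|R\|_\infty\ge\Lambda$ for its largest absolute row sum. Fix $q\in(0,1)$. A fraction $\eta\in(0,1)$ of this level is set aside for estimating $\sigma$, and $\delta=\eta q$. The procedure has four steps.
\begin{enumerate}
\item Section~\ref{sec:noise} produces $m$ extra coordinates of noise.
\item Section~\ref{sec:copy} decomposes the augmented response into orthogonal parts $x$ and $\xi$.
\item Section~\ref{sec:W} ranks the contrasts by the Split LASSO on $\xi$ and tests them with $x$.
\item Section~\ref{sec:correct} corrects the selected set for the error in the noise level.
\end{enumerate}

\subsection{Synthetic Noise}\label{sec:noise}

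We define a scale $\sigma_+$, a constant $\kappa\in[0,\infty]$, an indicator function $\psi$, and a vector $w=\sigma_+z$ with $z\sim\Nm(0,I_m)$ independent of $(\Pi y,\sigma_+)$. Let $\chi^2_{k,t}$ denote the $t$-quantile of $\chi^2_k$.

\paragraph{The case $d\ge1$.} Draw $z$ independently of $y$, and set
\[
\sigma_+^2=\frac{\|y-\Pi y\|^2}{\chi^2_{d,\delta/2}},\qquad
\kappa=\frac{\chi^2_{d,1-\delta/2}}{\chi^2_{d,\delta/2}}-1,\qquad \psi\equiv1.
\]
If $d\ge m$ one may instead use the \emph{exact construction} $w=Q^Ty$, where $Q\in\R^{n\times m}$ has orthonormal columns and $Q^TX=0$. Then we take $\eta=\kappa=0$ and $\psi\equiv1$. In the analysis $\sigma_+=\sigma$, a value that the procedure never uses.

\paragraph{The case $d=0$.} Let $\bar\sigma(y)$ be an almost surely positive statistic with $\Prob(\bar\sigma(y)<\sigma)\le\delta$ for all $\beta^*,\sigma$. The choice $\bar\sigma(y)^2=\|y\|^2/\chi^2_{n,\delta}$ always qualifies, and Proposition~\ref{prop:sat} gives a sharper one. Draw $z$ and $V\sim\mathrm{Unif}[0,1]$ independently of $y$ and of each other, and set
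\[
\sigma_+=(3/2)^V\bar\sigma(y),\qquad\kappa=\infty,\qquad
\psi(y')=1\{\bar\sigma(y')\le\sigma_+\le\tfrac32\bar\sigma(y')\}.
\]

In every case the event
\[
\G=\{\sigma^2\le\sigma_+^2\le(1+\kappa)\sigma^2\}
\]
has probability at least $1-\delta$.

\subsection{Split Knockoff Copy}\label{sec:copy}

For a diagonal matrix $\Delta\succeq R$, define
\[
A=\sqrt n\,X(X^TX)^+D^T\Delta^{-1/2},\quad G=A^TA=\Delta^{-1/2}R\Delta^{-1/2},\quad B=(I_m-G)^{1/2}.
\]
Let $a_i,b_i$ be the columns of $A,B$. The stacked matrix $U=\binom AB$ has orthonormal columns. Put
\[
x=A^Ty+Bw,\qquad \xi=(I-UU^T)\binom{\Pi y}{w},\qquad \mu=A^TX\beta^*=\sqrt n\,\Delta^{-1/2}\gamma^*.
\]
The last equality uses estimability. If $\sigma_+=\sigma$, then $x\sim\Nm(\mu,\sigma^2I_m)$ is independent of $\xi$. Otherwise the coordinates of $x$ may depend on each other and on $\xi$.

\subsection{Significance Levels and $W$ Statistics}\label{sec:W}

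Given $\nu>0$, take $\Delta=\bar\nu I_m$ with $\bar\nu=\max(\nu,2\Lambda)$, and define
\[
y^\circ=\Pi y-AB^{-1}w,\qquad \zeta=-s\sqrt{\bar\nu/n}\;x,\qquad s=2/(\nu+\bar\nu).
\]
The vector $y^\circ$ is a function of $\xi$, since it does not change when $(\Pi y,w)$ moves along the columns of $U$. The vector $\zeta$ is the Split Knockoff noise of \citet[Lemma 1]{CSY23}, computed on the augmented data. Let $\beta(\lambda)$ be the Split LASSO path on all $n$ observations, that is, the minimizer over the row space of $X$ of
\[
\min_\gamma\ \frac1{2n}\|y^\circ-X\beta\|^2+\frac1{2\nu}\|D\beta-\gamma\|^2+\lambda\|\gamma\|_1.
\]
Write $h(\lambda)=D\beta(\lambda)/\nu$. Feature $i$ and its copy enter their paths at
\[
Z_i=\sup\{\lambda>0:|h_i(\lambda)|>\lambda\},\qquad
\tilde Z_i=\sup\{\lambda>0:|h_i(\lambda)+\zeta_i|>\lambda\},
\]
with $\sup\emptyset=0$. The estimated sign is $r_i=\sign h_i(Z_i)$, or $1$ if $Z_i=0$. The \emph{Split Knockoff statistic} is $W_i=Z_i$ if $\tilde Z_i<Z_i$, and $W_i=-Z_i$ otherwise.

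More generally, for any $\Delta\succeq R$, we call $(W,r)$ \emph{admissible} if there are $Z\in[0,\infty)^m$ and $I\in\{0,1\}^m$ such that $(Z,r,I)$ is a function of $(\sigma_+,\xi,|x_1|,\dots,|x_m|)$ and
\[
W_i=Z_i\ \text{ if }I_i=1\text{ and }r_ix_i>0,\qquad W_i=-Z_i\ \text{ otherwise}.
\]
The Split Knockoff statistic is admissible by Lemma~\ref{lem:window} below. For $D=I_p$, so is every fixed-design knockoff statistic with the sufficiency and antisymmetry properties \citep[Proposition 1]{LF21}.

\subsection{Estimated Support Set}\label{sec:correct}

Let $o=0$ for Split Knockoff and $o=1$ for Split Knockoff+. With $N(t)=|\{i:W_i\le-t\}|$, the usual threshold and selection are
\[
T_q=\min\left\{t\in\{Z_1,\dots,Z_m\}\setminus\{0\}:\frac{o+N(t)}{1\vee|\{i:W_i\ge t\}|}\le q\right\},\qquad \hS_0=\{i:W_i\ge T_q\},
\]
where $\min\emptyset=\infty$. Write $t_-=\max(-t,0)$ and define
\begin{equation}\label{eq:pi}
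u_i=a_i^Ty-G_{ii}x_i,\qquad
\pi_i=\psi(y-2x_ia_i)\exp\left(-\frac{2\kappa\,(x_iu_i)_-}{\sigma_+^2}\right),
\end{equation}
with the convention $\infty\cdot0=0$. The correction has two parts.
\begin{enumerate}
\item Keep each $i\in\hS_0$ independently with probability $\pi_i$. Call the result $\hS_1$.
\item Report $\hS=\hS_1$ with probability
\begin{equation}\label{eq:accept}
\min\left\{1,\ (1-\eta)\frac{1-o+q|\hS_1|}{1+N(T_q)}\right\},
\end{equation}
and report $\hS=\emptyset$ otherwise.
\end{enumerate}
For the exact construction, $\hS=\hS_0$ always.

\section{$\mathbf{FDR}_{\mathbf{dir}}$ Control of Split Knockoffs}\label{sec:fdr}

Set $\alpha(\nu)=1$ for $\nu<2\|R\|_\infty$. For $\nu\ge2\|R\|_\infty$, set
\begin{equation}\label{eq:alpha}
\alpha(\nu)=\begin{cases}
\eta+8\sqrt{\left(1+\dfrac{\kappa\Lambda^2}{\nu^2}\right)\dfrac{R_{\max}\log(2m)}{\nu}},&d\ge1,\\[12pt]
\eta+\dfrac{11m}{q}\sqrt{\dfrac{\Lambda}{\nu}},&d=0.
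\end{cases}
\end{equation}

\begin{theorem}\label{thm:fdr}
For any $n$, any $X$, any $D$ with nonzero estimable rows, any $0<q<1$ and any $\nu>0$, the procedure of Section~\ref{sec:method} satisfies the following for all $\beta^*$ and $\sigma$.
\begin{itemize}
\item[(a)] (Split Knockoff)
\[\E\left[\frac{|\hS\cap H|}{|\hS|+q^{-1}}\right]\le\min(\alpha(\nu),1)\,q.\]
\item[(b)] (Split Knockoff+)
\[\E\left[\frac{|\hS\cap H|}{|\hS|\vee1}\right]\le\min(\alpha(\nu),1)\,q.\]
\end{itemize}
For any other admissible statistic, both expectations are at most $q$.
\end{theorem}

\begin{remark}
For the exact construction the first line of \eqref{eq:alpha} is $8\sqrt{R_{\max}\log(2m)/\nu}$. In general one may take $\eta$ of order $\nu^{-1/2}$. Since $\kappa=O(\delta^{-2}\log(1/\delta))$ for every fixed $d\ge1$, this gives $\alpha(\nu)=O(\nu^{-1/2})$ for every design. The vanishing error rate found by \citet{CSY23} therefore persists at all sample sizes.
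\end{remark}

We now outline the proof, which is completed in Section~\ref{app:fdr}. The signs of $W$ are dependent, so we use the leave-one-out argument of \citet{BCS20} in place of a supermartingale. Let $\mathrm{FDP}$ denote the ratio inside the expectation in (a) or (b), as appropriate.

\begin{lemma}\label{lem:loo}
Let $\mathcal E$ be an event and $\vartheta\ge0$ a random variable. For each $i$, let $\F_i$ be a $\sigma$-field that determines $\mathcal E$, $\vartheta$, $Z$, $r$ and $(W_j)_{j\ne i}$. Suppose that
\begin{equation}\label{eq:odds}
\E[\pi_i1\{W_i>0\}\mid\F_i]\le\vartheta\,\Prob(W_i<0\mid\F_i)\quad\text{on }\mathcal E\cap\{i\in H\}.
\end{equation}
Then $\E[\mathrm{FDP}\,1_{\mathcal E}]\le(1-\eta)q\,\E[\vartheta1_{\mathcal E}]$.
\end{lemma}

Conservative noise gives \eqref{eq:odds} with $\vartheta=1$. Variable splitting makes $\vartheta$ small when $\nu$ is large.

\subsection{Benefits of Conservative Noise}

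A wrong noise level shifts the conditional law of $x_i$. The shift is an unknown multiple of the observable quantity $u_i$, and on $\G$ that multiple has a known sign.

\begin{lemma}\label{lem:density}
The variable $u_i$ is a function of $(\xi,x_{-i})$. Given $(\sigma_+,\xi,x_{-i})$, the density of $x_i$ at $t$ is proportional to
\[
\psi_i(t)\exp\left(-\tfrac12P_it^2+\ell_it\right),
\]
where $\psi_i(t)=\psi(y+(t-x_i)a_i)$ and
\[
P_i=\frac{G_{ii}}{\sigma^2}+\frac{1-G_{ii}}{\sigma_+^2},\qquad
\ell_i=\frac{\mu_i}{\sigma^2}-\left(\frac1{\sigma^2}-\frac1{\sigma_+^2}\right)u_i.
\]
Consequently, every admissible statistic satisfies \eqref{eq:odds} with $\mathcal E=\G$, $\vartheta=1$, and $\F_i$ generated by $(\sigma_+,\xi,x_{-i},|x_i|)$.
\end{lemma}

\subsection{Benefits of Variable Splitting}

For $\nu\ge2\|R\|_\infty$ we have $G=R/\nu$. In this range we write
\[
\theta=\Lambda/\nu\le\tfrac12,\qquad e=GB^{-1}w,\qquad v=A^Ty^\circ=A^Ty-e,
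\]
and we rescale the entry times as $Z_i'=\sqrt{n\nu}Z_i$ and $\tilde Z_i'=\sqrt{n\nu}\tilde Z_i$.

\begin{lemma}\label{lem:window}
The Split Knockoff statistic is admissible for every $\nu>0$. If $\nu\ge2\|R\|_\infty$, then
\[
(1-\|G\|_\infty)Z_i'\le r_iv_i=|v_i|\le(1+\|G\|_\infty)Z_i',\qquad
(1-\|G\|_\infty)\tilde Z_i'\le|v_i-x_i|,
\]
and $W_i>0$ implies $0<r_ix_i\le2Z_i'$. In particular,
\begin{equation}\label{eq:window}
i\in H\text{ and }W_i>0\quad\Longrightarrow\quad0<r_ix_i\le4|v_i-\mu_i|.
\end{equation}
\end{lemma}

Thus a sign error requires $x_i$ to fall in a short interval. The same fact improves the analysis of the unsplit procedure in \citet[Theorem 2]{CSY23}. With their equi-correlated copy and $\nu\ge2\|R\|_\infty$, that procedure is our exact construction with $y$ in place of $y^\circ$.

\begin{proposition}\label{prop:reuse}
Let $d\ge m$ and $\nu\ge2\|R\|_\infty$, and use the exact construction with $y$ in place of $y^\circ$. Then both expectations in Theorem~\ref{thm:fdr} are at most
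\[
7q\sqrt{R_{\max}\log(2m)/\nu}+m\exp\left(-\nu/(41R_{\max})\right).
\]
\end{proposition}

So $\nu$ of order $\|R\|_\infty+R_{\max}\log(2m/q)$ suffices for that procedure, in place of $m^2\log m\log^2p$.

\section{Selection Power}\label{sec:power}

We measure the cost of exact control by the fraction of discoveries that the correction removes,
\[
\Loss=\frac{|\hS_0\setminus\hS|}{|\hS_0|\vee1}.
\]
For $M\ge1$, let $\Omega_M$ be the event that $\sigma_+\le M\sigma$ and $\psi(y-2x_ia_i)=1$ for all $i$. If $d\ge1$ and $M^2=1+\kappa$, then $\Prob(\Omega_M)\ge1-\delta/2$.

\begin{theorem}\label{thm:power}
The following bounds hold for all $\beta^*$ and $\sigma$.
\begin{itemize}
\item[(a)] If $d\ge1$, then for every admissible statistic and every $1\le K\le m$,
\[\E[\Loss\,1\{|\hS_0|\ge K\}]\le\eta+2\kappa\,(1+\log(m/K)).\]
\item[(b)] If moreover $\Delta\succeq2R$ and $Z$ is independent of $z$, then $\E[\Loss]\le\eta+16\kappa$.
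\item[(c)] Let $d\ge0$, and use the Split Knockoff statistic with $\nu\ge8\|R\|_\infty$. Put $c_R=\Lambda/R_{\min}$ and suppose $\tau:=M\sqrt{2c_R\Lambda/\nu}\le1$. Then
\[\E[\Loss\,1_{\Omega_M}]\le\eta+54\,\tau\sqrt{1+\log(c_R/\tau)}.\]
\end{itemize}
\end{theorem}

\begin{remark}
By \citet[Lemma 1]{LM00}, each of the events $\chi^2_d\ge d+2\sqrt{dt}+2t$ and $\chi^2_d\le d-2\sqrt{dt}$ has probability at most $\exp(-t)$. Hence
\[
\kappa\le9\sqrt{\log(2/\delta)/d}\qquad\text{for }d\ge16\log(2/\delta).
\]
If $q$ is fixed and $d/\log^2m\to\infty$, part (a) with a slowly vanishing $\eta$ gives $\E[\Loss]\to0$.

Part (b) applies when the sample is split as in \citet{CSY23}: condition on the first part, which fixes $Z$ and $r$, and use our construction on the second. Their requirement $n_2\ge m+p$ then becomes $n_2>\rank X_2$, at a cost that involves neither $m$ nor $p$.
\end{remark}

\begin{corollary}\label{cor:power}
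In the setting of Theorem~\ref{thm:power}(c), let $0<\delta'<1$. Suppose $\gamma^*$ has at least $1/q$ nonzero entries, each of magnitude at least $6M\sigma\sqrt{2\nu\log(3m/\delta')/n}$. Then all of them are reported with correct signs, with probability at least
\[
\Prob(\Omega_M)-\delta'-\eta-54\,\tau\sqrt{1+\log(c_R/\tau)}.
\]
\end{corollary}

When $d=0$ there are no residuals, but the null contrasts can supply the noise level.

\begin{proposition}\label{prop:sat}
Let $d=0$, and let each row of $R$ have at most $L$ nonzero entries. Put $p_0=\Prob(|\Nm(0,1)|\le1)$ and suppose $k_0:=\lceil p_0m+\sqrt{Lm/(4\delta)}\rceil\le m$. Then the $k_0$-th smallest of the numbers $|a_j^Ty|/\|a_j\|$ is a valid choice of $\bar\sigma(y)$. If $m\to\infty$ with $\delta$ fixed, $L=o(m)$ and $\|\gamma^*\|_0=o(m)$, then $\Prob(\Omega_2)\to1$.
\end{proposition}

As an example, take $X=I_n$ and let $D$ be the difference operator of a graph of bounded degree. Then $L$, $c_R$ and $\|R\|_\infty/n$ are bounded, and we take $\nu$ to be a large constant multiple of $n$. The procedure has $\dfdr\le q$ for every signal. Suppose the signal has between $1/q$ and $o(m)$ jumps, each of size at least $C\sigma\sqrt{\log m}$. For suitable constants $\eta$, $\nu/n$ and $C$, and for large $m$, all jumps are found with probability as close to one as desired.

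\section{Optimality}\label{sec:opt}

The next theorem shows that the rate in \eqref{eq:alpha} is sharp for the exact construction, and that the correction cannot be omitted for small $d$.

\begin{theorem}\label{thm:opt}
In (a) and (b), let $D=I_m$ and $X^TX=nI_m$, and use the Split Knockoff+ threshold.
\begin{itemize}
\item[(a)] Let $d\ge m\ge2\lceil1/q\rceil$ and $\nu\ge2$. For an absolute constant $c>0$, the exact construction with the Split Knockoff statistic satisfies
\[\sup_{\beta^*}\dfdr\ge c\,q\min\left(1,\sqrt{\log m/\nu}\right).\]
\item[(b)] Fix $q$, and let $m\to\infty$ with $1\le d=o(\log^2m)$. Take $\Delta=2I_m$ and $\beta^*=0$, and let $\sigma_+$ be any deterministic positive multiple of $\|y-\Pi y\|$. Then for some admissible statistic, $\hS_0$ has $\dfdr\ge\frac12-o(1)$. Every rule $\hS$ with $\dfdr\le q$ then has $\E[\Loss]\ge\frac12-q-o(1)$.
\item[(c)] Let $X$, $D$ and $\Delta$ be arbitrary. Suppose a randomized statistic $S(y)\in\{\pm1\}^m$ has, for all $\beta^*$ and $\sigma$, the law of the sign vector of $\Nm(\mu,\sigma^2I_m)$. Then
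\[d\ge\frac4{\pi^2}\sum_{i\ne j}G_{ij}^2.\]
\end{itemize}
\end{theorem}

For all pairwise comparisons with $X^TX=nI_p$ and $\Delta=2\Lambda I_m$, the bound in (c) equals $(p-1)(p-2)/(\pi^2p)$. Independent signs thus require $d$ of order at least $p$. Our correction is valid for every $d$, and is asymptotically free once $d\gg\log^2p$.

\section{Conclusion}

Directional false discovery rate control for Split Knockoffs requires neither sample splitting nor a lower bound on the sample size. It suffices to overestimate the noise level and to discount the discoveries on which $x_i$ and $u_i$ disagree.

Some limitations remain. The noise must be Gaussian with constant variance, and the corrected procedure is randomized. Theorem~\ref{thm:power} compares it with the uncorrected filter at noise level $\sigma_+$, not with a filter that knows $\sigma$. For $d=0$ we do not claim that the dependence of $\alpha(\nu)$ on $m$ is sharp. Finally, like other fixed-design knockoffs, the method loses power when $R$ has a large eigenvalue with a dense eigenvector \citep{LF21}.

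\newpage
\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Related Work}

The Split Knockoff copy and its statistic are due to \citet{CSY21,CSY23}. The second paper also observes that $W_i>0$ confines $\zeta_i$ to an interval, and Lemma~\ref{lem:window} sharpens its estimate of the length.

The decomposition into $x$ and $\xi$ comes from \citet{BC19}, \citet{ST22} and \citet{LF21}, and is related to data fission \citep{LDWR21}. For the exact construction, the bound $q$ in Theorem~\ref{thm:fdr} is essentially the argument of Li and Fithian applied to contrasts. What is new here is the range $0\le d<m$, the bound \eqref{eq:alpha}, and the analysis of the cost. Theorem~\ref{thm:opt}(c) is in the spirit of the limits on splitting Gaussians with unknown covariance studied by \citet{DNGBW24}.

Synthetic rows appear in \citet{BC15}, and in \citet{LSK21} for structural changes. In both, exactness requires the true variance. Screening reduces the number of knockoffs needed. The screened procedure of \citet{CSY23} is valid conditionally on sure screening. That of \citet{FTMK26} is valid unconditionally, but makes at most $d-2$ discoveries.

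Lemma~\ref{lem:loo} adapts \citet{BCS20}, who bound the inflation caused by inexact model-X knockoffs. \citet{Zh26} uses their argument to adjust the nominal level when the sign odds are controlled. We instead remove the inflation one discovery at a time. The probability $\pi_i$ is a worst-case Metropolis ratio; \citet{BCJW21} use Metropolis ratios to sample model-X knockoffs. Step \eqref{eq:accept} is a randomized rounding, in the manner of \citet{XR23}, of the knockoff e-values of \citet{RB24}. Randomizing an insensitive order statistic, as in Proposition~\ref{prop:sat}, is an idea from differential privacy \citep{DL09}.

For $d\ge1$ one can also work with $t$-tests, at a logarithmic cost in the level \citep{BY05} or through conditional calibration \citep{FL22}. \citet{LFL22} use conditional calibration to improve exact knockoffs. The unadjusted Benjamini--Hochberg procedure can exceed its level under Gaussian dependence \citep{Lei26}, although with known variances its FDR is $O(q\log(1/q))$ \citep{Wei26}. These approaches complement ours, and we claim no uniform power advantage over them.

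\section{Proof of Theorem~\ref{thm:fdr} and Proposition~\ref{prop:reuse}}\label{app:fdr}

We use two standard facts throughout. First, $\Prob(|\Nm(0,1)|>t)\le\exp(-t^2/2)$. Second, the expected maximum absolute value of $m$ centered Gaussians of variance at most $s^2$ is at most $s\sqrt{2\log(2m)}$.

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
Since $\mathrm{FDP}\le1$, Lemmas~\ref{lem:loo} and \ref{lem:density} give
\[
\E[\mathrm{FDP}]\le\Prob(\G^c)+(1-\eta)q\le q
\]
for every admissible statistic. It remains to prove the bound $\alpha(\nu)q$ for the Split Knockoff statistic when $\nu\ge2\|R\|_\infty$. We will use
\begin{equation}\label{eq:vare}
(GB^{-1})(GB^{-1})^T=G^2(I-G)^{-1}\preceq2\theta G\preceq2\theta^2I.
\end{equation}

\emph{The case $d\ge1$.} Let $\F_i$ be generated by $(\sigma_+,\xi,x_{-i})$. It determines $v$, $Z$, $r$ and $(W_j)_{j\ne i}$. Put
\[
P=\frac\theta{\sigma^2}+\frac1{\sigma_+^2},\qquad\omega=4\|v-\mu\|_\infty\sqrt{\frac P{2\pi}}.
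\]
By Lemma~\ref{lem:density}, $x_i$ is conditionally Gaussian with precision at most $P$. So \eqref{eq:window} gives $\Prob(W_i>0\mid\F_i)\le\omega$ for $i\in H$. If $\omega\le\frac12$ and $Z_i>0$, this probability is at most $2\omega\,\Prob(W_i<0\mid\F_i)$. If $Z_i=0$, it is zero. Lemma~\ref{lem:density} and the tower property also give \eqref{eq:odds} with $\vartheta=1$ for this $\F_i$. Hence \eqref{eq:odds} holds on $\G$ with $\vartheta=\min(1,2\omega)$, and
\[
\E[\mathrm{FDP}]\le\eta q+q\,\E[2\omega1_\G].
\]
Given $\sigma_+$, the vector $v-\mu=A^T\varepsilon-e$ is centered Gaussian. By \eqref{eq:vare}, its coordinates have variance at most $(\sigma^2+2\theta\sigma_+^2)R_{\max}/\nu$. On $\G$,
\[
P(\sigma^2+2\theta\sigma_+^2)=3\theta+\frac{\sigma^2}{\sigma_+^2}+2\theta^2\frac{\sigma_+^2}{\sigma^2}\le3+2\kappa\theta^2\le\pi(1+\kappa\theta^2).
\]
Therefore $\E[2\omega1_\G]\le8\sqrt{(1+\kappa\theta^2)R_{\max}\log(2m)/\nu}$, as required.

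\emph{The case $d=0$.} By \eqref{eq:window}, a sign error at $i$ requires $|x_i|\le4|a_i^T\varepsilon|+4|e_i|$. Condition on $(y,\sigma_+)$ with $\sigma_+\ge\sigma$. Then $x_i$ is Gaussian with variance at least $\sigma_+^2/2$. By \eqref{eq:vare} and Chebyshev's inequality, $|e_i|>\sigma_+\sqrt\theta$ has probability at most $2\theta$. The conditional probability of a sign error at $i$ is thus at most
\[
2\theta+\frac8{\sqrt\pi}\left(\frac{|a_i^T\varepsilon|}\sigma+\sqrt\theta\right).
\]
Its expectation is at most $2\theta+16\sqrt{\theta/\pi}\le11\sqrt\theta$. A union bound gives $\E[\mathrm{FDP}]\le\eta q+11m\sqrt\theta=\alpha(\nu)q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reuse}]
The proof of \eqref{eq:window} applies with $v=A^Ty$, so that $v-\mu=A^T\varepsilon$. Let $\F_i$ be generated by $(\Pi y,x_{-i})$. Given $\Pi y$, the covariance of $x$ is $\sigma^2(I-G)\succeq\sigma^2I/2$. Thus $x_i$ given $\F_i$ is Gaussian with variance at least $\sigma^2/2$. For $i\in H$,
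\[
\Prob(W_i>0\mid\F_i)\le\omega:=\frac{4\|A^T\varepsilon\|_\infty}{\sigma\sqrt\pi}.
\]
Lemma~\ref{lem:loo} does not require admissibility. With $\mathcal E=\{\omega\le\frac12\}$ and $\vartheta=2\omega$, it yields
\[
\E[\mathrm{FDP}]\le2q\E[\omega]+\Prob(\omega>\tfrac12)
\le8q\sqrt{\frac{2R_{\max}\log(2m)}{\pi\nu}}+m\exp\left(-\frac{\pi\nu}{128R_{\max}}\right).\qedhere
\]
\end{proof}

\section{Proof of Lemmas~\ref{lem:loo}, \ref{lem:density} and \ref{lem:window}}

\begin{proof}[Proof of Lemma~\ref{lem:loo}]
Let $T_i$ be the threshold computed after replacing $W_i$ by $Z_i$. The variable
\[
F_i=\frac{1\{Z_i\ge T_i\}}{1+|\{j\ne i:W_j\le-T_i\}|}
\]
is $\F_i$-measurable, and $T_i=T_q$ whenever $W_i>0$. Averaging over the two random steps of the correction and then applying \eqref{eq:odds} gives
\begin{align*}
\E[\mathrm{FDP}\,1_{\mathcal E}]&\le(1-\eta)q\,\E\left[1_{\mathcal E}\frac{|\hS_1\cap H|}{1+N(T_q)}\right]
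=(1-\eta)q\,\E\Big[1_{\mathcal E}\sum_{i\in H}\pi_i1\{W_i>0\}F_i\Big]\\
&\le(1-\eta)q\,\E\Big[\vartheta1_{\mathcal E}\sum_i1\{W_i<0\}F_i\Big].
\end{align*}
We claim that the last sum is at most $1$. Let $T^*$ be the smallest candidate threshold $t$ with
\[
o+N(t)-1\le q\left(1+|\{j:W_j\ge t\}|\right).
\]
Suppose $W_i<0$ and $Z_i\ge T_i$. At every $t\le Z_i$, replacing $W_i$ by $Z_i$ lowers the negative count by one and raises the positive count by one. Hence $T_i=T^*$, $W_i\le-T^*$ and $F_i=1/N(T^*)$. There are at most $N(T^*)$ such indices, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Given $\sigma_+$, the density of $(\Pi y,w)$ on $\mathrm{col}(X)\times\R^m$ is proportional to
\[
\psi(\Pi y)\exp\left(-\frac{\|\Pi y-X\beta^*\|^2}{2\sigma^2}-\frac{\|w\|^2}{2\sigma_+^2}\right).
\]
For $d\ge1$ this holds because $\sigma_+$ is independent of $\Pi y$. For $d=0$ it holds because $\Pi y=y$ and the conditional density of $\log\sigma_+$ given $y$ is $\psi(y)/\log(3/2)$.

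The pair $(\xi,x)$ gives orthonormal coordinates on this space. Write $(\Pi y,w)=(y_0,w_0)+x_i(a_i,b_i)$. Then $(y_0,w_0)$ is a function of $(\xi,x_{-i})$ and is orthogonal to $(a_i,b_i)$, so
\[
a_i^Ty_0=u_i,\qquad b_i^Tw_0=-u_i.
\]
Substituting, with $\|a_i\|^2=G_{ii}$ and $\|b_i\|^2=1-G_{ii}$, gives the stated density.

Now condition also on $|x_i|$ and put $t=r_i|x_i|$. The values $x_i=\pm t$ have conditional probabilities proportional to $\psi_i(\pm t)\exp(\pm\ell_it)$. On $\G\cap\{i\in H\}$ we have $t\mu_i\le0$ and $0\le\sigma^{-2}-\sigma_+^{-2}\le\kappa/\sigma_+^2$. Hence $\ell_it\le\kappa(tu_i)_-/\sigma_+^2$. By \eqref{eq:pi}, the value of $\pi_i$ at $x_i=t$ is therefore at most $\psi_i(-t)\exp(-2\ell_it)$. It follows that
\[
\E[\pi_i1\{r_ix_i>0\}\mid\F_i]\le\Prob(r_ix_i<0\mid\F_i).
\]
If $Z_i>0$, then $W_i>0$ implies $r_ix_i>0$, and $r_ix_i<0$ implies $W_i<0$. If $Z_i=0$, both sides of \eqref{eq:odds} vanish.
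\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
The Split LASSO objective is strongly convex in $(\beta,\gamma)$ when $\beta$ lies in the row space of $X$, and its minimum is at most its value at the origin. So $h$ is continuous and bounded. In particular $Z_i<\infty$, and $h_i(Z_i)=r_iZ_i$ if $Z_i>0$.

If $\tilde Z_i<Z_i$, then $\zeta_i\ne0$ and $|r_iZ_i+\zeta_i|\le Z_i$. That is,
\begin{equation}\label{eq:zeta}
0<-r_i\zeta_i\le2Z_i,
\end{equation}
and hence $r_ix_i>0$. The pair $(Z,r)$ is a function of $\xi$. Let $I_i$ indicate that $\tilde Z_i<Z_i$ holds when $x_i$ is replaced by $r_i|x_i|$. This proves admissibility.

Let $\nu\ge2\|R\|_\infty$. The KKT conditions are $h(\lambda)=\lambda\rho$ with $\|\rho\|_\infty\le1$, and $X^T(X\beta-y^\circ)/n+\lambda D^T\rho=0$. Solving for $D\beta$ and writing $\lambda'=\sqrt{n\nu}\lambda$ gives
\[
\sqrt{n\nu}\,h(\lambda)=v-\lambda'G\rho,\qquad\sqrt{n\nu}\,\zeta=-x.
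\]
Here $|(G\rho)_i|\le\|G\|_\infty$. Thus $|h_i(\lambda)|>\lambda$ whenever $(1+\|G\|_\infty)\lambda'<|v_i|$, which gives $|v_i|\le(1+\|G\|_\infty)Z_i'$. In particular $v_i=0$ if $Z_i=0$. If $Z_i>0$, evaluating at $\lambda=Z_i$ gives $r_iv_i\ge(1-\|G\|_\infty)Z_i'>0$. Likewise $|h_i(\lambda)+\zeta_i|>\lambda$ forces $(1-\|G\|_\infty)\lambda'<|v_i-x_i|$.

Finally, \eqref{eq:zeta} reads $0<r_ix_i\le2Z_i'$. For $i\in H$ we have $2Z_i'\le4r_iv_i\le4r_i(v_i-\mu_i)$, which gives \eqref{eq:window}.
\end{proof}

\section{Proof of Theorem~\ref{thm:power}, Corollary~\ref{cor:power} and Proposition~\ref{prop:sat}}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We may assume $\hS_0\ne\emptyset$, since otherwise $\Loss=0$. Then $o+N(T_q)\le q|\hS_0|$. Put $\phi=|\hS_1|/|\hS_0|$. The probability \eqref{eq:accept} is at least $(1-\eta)\phi$, and $1-(1-\eta)\phi^2\le\eta+2(1-\phi)$. Hence
\begin{equation}\label{eq:loss}
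\E[\Loss\mid y,\sigma_+,w]\le\eta+\frac2{|\hS_0|}\sum_{i\in\hS_0}(1-\pi_i).
\end{equation}
We also note that $J:=|\{j:Z_j\ge T_q\}|\le2|\hS_0|$.

\medskip\emph{Part (a).} If $b_i=0$, then $u_i=0$, and we put $\tilde z_i=0$. Otherwise put $\tilde z_i=b_i^Tz/\|b_i\|$, a standard normal variable. Since $u_i=\|b_i\|^2x_i-b_i^Tw$, completing the square gives
\[
x_iu_i=(\|b_i\|x_i)^2-\sigma_+\tilde z_i\,\|b_i\|x_i\ge-\sigma_+^2\tilde z_i^2/4.
\]
So $1-\pi_i\le\kappa\tilde z_i^2/2$, whatever the size of the signal. The right side of \eqref{eq:loss} is therefore at most $\eta$ plus $\kappa$ times the average of $\tilde z_i^2$ over $\hS_0$.

If $|\hS_0|\ge K$, that average is at most $t+K^{-1}\sum_{i=1}^m\max(\tilde z_i^2-t,0)$ for every $t\ge0$. This has expectation at most $t+2(m/K)\exp(-t/2)$. Take $t=2\log(m/K)$.

\medskip\emph{Part (b).} Condition on $Z$ and sort the indices by decreasing $Z_i$. Let $Q_k$ be the sum of the first $\min(2^k,m)$ values $\tilde z_i^2$. Since $G\preceq I/2$, the covariance of $\tilde z$ has unit diagonal and norm at most $2$. Hence $\E Q_k\le2^k$ and $\Var Q_k\le4\cdot2^k$, and
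\[
\E\max_{k\ge0}2^{-k}Q_k\le1+\Big(\sum_{k\ge0}4\cdot2^{-k}\Big)^{1/2}<4.
\]
Choose $k$ with $J\le2^k<2J\le4|\hS_0|$. The average of $\tilde z_i^2$ over $\hS_0$ is at most $4\cdot2^{-k}Q_k$, so its expectation is at most $16$.

\medskip\emph{Part (c).} Let $\Theta$ be the number of $i\in\hS_0$ with $x_iu_i<0$. On $\Omega_M$, the right side of \eqref{eq:loss} is at most $\eta+4\Theta/J$. Put $Y=A^Ty=v+e$.

We apply Lemma~\ref{lem:window} with $\|G\|_\infty\le\frac18$. If $i$ is counted in $\Theta$, then
\[
0>r_iu_i=r_iv_i+r_ie_i-G_{ii}|x_i|\ge\tfrac78Z_i'-|e_i|-\tfrac14Z_i'.
\]
For such $i$ we conclude that
\begin{equation}\label{eq:thin}
Z_i'<\tfrac85|e_i|,\qquad|Y_i|\le\tfrac98Z_i'+|e_i|\le3|e_i|.
\end{equation}
For every $j$ we also have $Z_j'\ge\frac89(|Y_j|-|e_j|)$.

Let $g=\sigma\sqrt{R_{\min}/\nu}$ and $\tilde e=M\sigma GB^{-1}z/g$. On $\Omega_M$ we have $|e_j|\le g|\tilde e_j|$. By \eqref{eq:vare}, each $\tilde e_j$ is centered Gaussian with variance at most $\tau^2$. Each $Y_j/g$ is Gaussian with variance at least $1$. Define
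\[
N_1(s)=|\{j:|Y_j|\ge2sg\}|,\qquad N_2(s)=|\{j:|\tilde e_j|\ge s/2\}|.
\]
These two processes are independent, being functions of $\Pi y$ and of $z$. On $\Omega_M$, an index counted in $N_1(s)$ but not in $N_2(s)$ has $Z_j'\ge sg$, and by \eqref{eq:thin} it is not counted in $\Theta$.

The correlation matrix $C$ of $Y$ has norm at most $c_R$, and by the Schur product theorem so do its entrywise powers. Expanding each indicator in Hermite polynomials therefore gives $\Var N_1(s)\le c_R\,\E N_1(s)$. Chebyshev's inequality yields
\begin{equation}\label{eq:inv}
\E\frac1{N_1(s)\vee1}\le\frac{2}{\E N_1(s)}+\Prob\left(N_1(s)<\tfrac12\E N_1(s)\right)
\le\frac{6c_R}{\E N_1(s)}\le\frac{6\sqrt2\,c_R\exp(4s^2)}m.
\end{equation}
The last step uses $\Prob(|\Nm(0,1)|\ge t)\ge\exp(-t^2)/\sqrt2$, which follows by integrating the normal density at $t+t'$ over $t'\ge0$ and using $(t+t')^2/2\le t^2+t'^2$.

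Set $a=\sqrt{1+\log(c_R/\tau)}\ge1$ and $t_0=4a\tau$. If $t_0>\frac14$ the claimed bound exceeds $1$, so assume $t_0\le\frac14$. Let $t=\sqrt{n\nu}\,T_q/g$, and work on $\Omega_M$.

If $t\le t_0$, then $J-\Theta\ge N_1(t_0)-N_2(t_0)$, and so
\[
\frac\Theta J\le1-\frac{J-\Theta}m\le\frac{m-N_1(t_0)+N_2(t_0)}m.
\]
The right side has expectation at most $1.6\,t_0+\exp(-2a^2)$.

If $kt_0<t\le(k+1)t_0$ with $k\ge1$, then $\Theta\le N_2(kt_0)$ by \eqref{eq:thin}, and $J\ge N_1((k+1)t_0)-N_2(kt_0)$. Since also $\Theta\le J$,
\[
\frac\Theta J\le\frac{2N_2(kt_0)}{N_1((k+1)t_0)\vee1}.
\]
We have $\E N_2(kt_0)\le m\exp(-2a^2k^2)$ and $4(k+1)^2t_0^2\le k^2$. By independence and \eqref{eq:inv}, the right side has expectation at most $12\sqrt2\,c_R\exp(-a^2k^2)$. These bounds sum over $k\ge1$ to at most $18c_R\exp(-a^2)$.

Combining the two cases,
\[
\E\left[\frac\Theta J1_{\Omega_M}1\{\hS_0\ne\emptyset\}\right]\le6.4\,a\tau+19c_R\exp(-a^2)\le13.5\,a\tau.
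\]
Multiplying by $4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Let $\varrho=M\sigma\sqrt{2\log(3m/\delta')}$. On $\Omega_M$, outside an event of probability at most $\delta'$, all of $|a_i^T\varepsilon|$, $|b_i^Tw|$ and $|e_i|$ are at most $\varrho$. Then $|v_i-\mu_i|$, $|x_i-\mu_i|$ and $|v_i-x_i|$ are at most $2\varrho$.

By Lemma~\ref{lem:window}, $\tilde Z_i'<3\varrho$ for all $i$, and $Z_i'<3\varrho$ if $\gamma_i^*=0$. If $\gamma_i^*\ne0$, then $|\mu_i|\ge6\varrho$. In that case $Z_i'>3\varrho$, $r_i=\sign\gamma_i^*$, $W_i>0$, and
\[
r_iu_i\ge|\mu_i|-\varrho-\tfrac18(|\mu_i|+2\varrho)>0.
\]
There are at least $1/q$ such indices and they precede all others in the ranking. So they all lie in $\hS_0$, and each has $\pi_i=1$. They are all reported unless $\hS=\emptyset$, in which case $\Loss=1$. Now apply Theorem~\ref{thm:power}(c).
\end{proof}

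\begin{proof}[Proof of Proposition~\ref{prop:sat}]
Put $t_j=|a_j^Ty|/\|a_j\|$. The variables $t_j$ and $t_k$ are independent when $R_{jk}=0$. Hence each count $|\{j:t_j<s\sigma\}|$ has variance at most $Lm/4$. At $s=1$ its mean is at most $p_0m$, so Chebyshev's inequality gives $\Prob(\bar\sigma(y)<\sigma)\le\delta$.

Under the asymptotic assumptions, the count divided by $m$ tends in probability to $\Prob(|\Nm(0,1)|<s)$ for each $s$. Since $(k_0\pm L)/m\to p_0$, both order statistics $t_{(k_0\pm L)}/\sigma$ tend in probability to $1$.

Moving $y$ along $a_i$ changes at most $L$ of the $t_j$. Hence $\bar\sigma(y)$ and all the values $\bar\sigma(y-2x_ia_i)$ lie between these two order statistics. As $V$ is uniform on $[0,1]$, with probability tending to one we have $\sigma_+\le2\sigma$ and $\psi(y-2x_ia_i)=1$ for every $i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}

\begin{proof}
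In (a) and (b), put $K=\lceil1/q\rceil$.

\medskip\emph{Part (a).} Here $R=I_m$ and the Split LASSO separates over coordinates. We have $Z_i'=\nu|v_i|/(\nu+1)\ge\frac23|v_i|$, and $h_i(\lambda)=r_iZ_i$ for $\lambda\ge Z_i$. By continuity of $h_i$, it follows that $W_i>0$ whenever $0<r_ix_i<\frac43|v_i|$.

Let $K$ coefficients tend to infinity and set the rest to zero. With probability tending to one, these $K$ features rank first and have $W_i>0$. The remaining $v_i$ are at least $m/2$ independent centered Gaussians of variance at least $\sigma^2/\nu$. So the largest in magnitude, say $v_j$, satisfies $|v_j|\ge c_1\sigma\sqrt{\log m/\nu}$ with probability at least $c_1$, for an absolute $c_1>0$. Given $\xi$, we have $x_j\sim\Nm(0,\sigma^2)$. Thus, for an absolute $c_2>0$,
\[
\Prob(W_j>0)\ge c_2\min\left(1,\sqrt{\log m/\nu}\right).
\]
When the first $K+1$ statistics are positive, $j$ is selected. The false discovery proportion is then at least $1/(K+1)\ge q/3$.

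\medskip\emph{Part (b).} Let $y_i'=X_i^Ty/\sqrt n$, where $X_i$ is the $i$-th column of $X$. Then $x_i=(y_i'+w_i)/\sqrt2$, and $\xi_i'=(y_i'-w_i)/\sqrt2$ is a function of $\xi$. Consider the two admissible statistics $W^\pm$ defined by
\[
Z_i=\max(|y_i'|,|w_i|)=\frac{|x_i|+|\xi_i'|}{\sqrt2},\qquad r_i=\pm\sign\xi_i',\qquad I_i=1.
\]
Almost surely, $W_i^+>0$ exactly when $|y_i'|>|w_i|$, and $W^-=-W^+$.

Choose $t_m$ with $t_m\log m\to\infty$ and $t_m\sqrt d\to0$. The density of $\log\chi^2_d$ is $O(\sqrt d)$, so $\Prob(|\log(\sigma_+/\sigma)|\le t_m)\to0$. Hence one of the events
\[
\{\log(\sigma_+/\sigma)<-t_m\},\qquad\{\log(\sigma_+/\sigma)>t_m\}
\]
has probability at least $\frac12-o(1)$.

By the extreme value limit for Gaussian samples, each of the $K$ largest absolute values among $m$ independent standard normals equals $l_m(1+O_P(1/\log m))$, for one deterministic sequence $l_m$. On the first event, up to probability $o(1)$, the $K$ largest $|y_i'|$ therefore exceed every $|w_i|$. Then $W^+$ gives $\hS_0\ne\emptyset$. On the second event the same holds for $W^-$, with the roles of $y'$ and $w$ exchanged.

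Since $\beta^*=0$, the $\dfdr$ of any rule is the probability that it reports a nonempty set. Both claims follow.

\medskip\emph{Part (c).} Put $\Gamma=\sum_{i\ne j}G_{ij}^2$ and $F=\sum_{i\ne j}G_{ij}S_iS_j$. Let $f=2\Phi-1$, where $\Phi$ is the standard normal distribution function. By assumption,
\[
\E_{\beta^*,\sigma}[F]=\sum_{i\ne j}G_{ij}\,f(a_i^TX\beta^*/\sigma)\,f(a_j^TX\beta^*/\sigma).
\]
We differentiate at $\beta^*=0$, $\sigma=1$, which is allowed because $F$ is bounded. The derivative in $\sigma$ gives $\E[F(\|y\|^2-n)]=0$. Since $f(0)=0$ and $f'(0)^2=2/\pi$, the Laplacian in $X\beta^*\in\mathrm{col}(X)$ gives
\[
\E[F(\|\Pi y\|^2-\rank X)]=4\Gamma/\pi.
\]
Subtracting, $\E[F(\|y-\Pi y\|^2-d)]=-4\Gamma/\pi$. At this parameter the $S_i$ are independent fair signs, so $\E[F^2]=2\Gamma$. Also $\Var\|y-\Pi y\|^2=2d$. The Cauchy--Schwarz inequality gives $16\Gamma^2/\pi^2\le4\Gamma d$, which is the claim.
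\end{proof}

\end{document}
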